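\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{redrule}{Reduction Rule}
\theoremstyle{definition}
\newtheorem{define}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sm}{\setminus}
\newcommand{\fd}{$p$-\textsc{$\F$-Deletion}}

\title{Hitting forbidden minors: Kernelization without Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \fd{} problem asks for at most $k$ vertices whose removal destroys all minors from a fixed finite family $\F$. Let $\theta_c$ be the graph formed by $c$ parallel edges. Fomin, Lokshtanov, Misra, Philip and Saurabh gave a kernel of size $O(k^2\log^{3/2}k)$ for the case $\theta_c\in\F$. We give a short proof of their theorem, with a kernel of $O(k^2)$ vertices and edges. The other members of $\F$ are arbitrary, and may be disconnected. The proof uses no approximation algorithm, no logic and no grid theorem. It quotes only bipartite matching and the polynomial-time test for a fixed minor. When $\F$ contains a planar graph, the same lemmas also yield
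\begin{itemize}
\setlength{\itemsep}{-2pt}
\item a linear vertex kernel on graphs with no induced $K_{1,t}$, and
\item a deterministic constant-factor approximation algorithm.
\end{itemize}
\end{abstract}

\section{Introduction}

Fix a finite family $\F$ of graphs. Call a graph \emph{free} if it has no minor in $\F$, and call $S\subseteq V(G)$ a \emph{hitting set} of $G$ if $G\sm S$ is free. We consider the following problem.

\begin{center}
\fbox{\begin{minipage}{.9\textwidth}
\fd{}

\begin{tabular}{rl}
\textit{Instance:} & A graph $G$ and an integer $k\ge 0$.\\
\textit{Parameter:} & $k$\\
\textit{Question:} & Does $G$ have a hitting set with at most $k$ vertices?
\end{tabular}
\end{minipage}}
\end{center}

A \emph{kernel} is a polynomial-time algorithm that turns an instance into an equivalent one whose size is bounded in terms of $k$. Let $\theta_c$ consist of two vertices and $c\ge1$ edges between them. The families $\{\theta_1\}$, $\{\theta_2\}$ and $\{\theta_3\}$ give \textsc{Vertex Cover}, \textsc{Feedback Vertex Set} and \textsc{Diamond Hitting Set}.

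The main theorem of Fomin, Lokshtanov, Misra, Philip and Saurabh~\cite[Theorem~2]{FLMPS} states that \fd{} has a kernel of size $O(k^2\log^{3/2}k)$ whenever $\theta_c\in\F$. Their proof first develops an approximation algorithm, based on an approximation for treewidth. With an approximate solution in hand, it computes largest flowers by Courcelle's theorem and builds, for each vertex, a hitting set that avoids it. It then reroutes edges using an expansion lemma, and replaces protrusions using finite integer index. The argument is written for $\F=\{\theta_c\}$, and the journal version states the result for that case.

\paragraph{Our contribution and key ideas.}
We give a direct proof, for every family containing $\theta_c$, in which a hitting set appears only in the analysis. There are three reduction rules. The first one alone gives the other kernel of~\cite{FLMPS}.

\begin{theorem}\label{thm:claw}
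If $\F$ contains a planar graph and $t$ is fixed, then \fd{} has a kernel with $O(k)$ vertices on graphs with no induced $K_{1,t}$.
\end{theorem}

This rule looks only at vertex sets of constant size, which are found by brute force. It shrinks such a set only when the graph has many copies of it. The copies force an optimal solution to be small inside the set, whether or not the members of $\F$ are connected. The other two rules bound the degrees, and lead to our main result.

\begin{theorem}\label{thm:main}
If $\theta_c\in\F$, then \fd{} has a kernel with $O(k^2)$ vertices and edges.
\end{theorem}

The kernel takes $O(k^2\log k)$ bits, so this implies the bound of~\cite{FLMPS} under either measure of size. The key point is that reducing the degree of a vertex $v$ does not require a hitting set that avoids $v$. It is enough to have $O(k)$ vertices that separate the neighbors of $v$ into small groups. A greedily grown forest either provides them or shows that $v$ must be deleted. Among many groups that behave alike, we then find an irrelevant edge.

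The approximation algorithm of~\cite[Theorem~3]{FLMPS}, of ratio $O(\log^{3/2}OPT)$, is thus not needed for either kernel. It can be recovered from our lemmas, with a constant ratio.

\begin{theorem}\label{thm:apx}
If $\F$ contains a planar graph, then a hitting set of size $O(OPT)$ can be found in deterministic polynomial time, where $OPT$ is the minimum size of a hitting set.
\end{theorem}

\paragraph{Related work.}
Constant ratios are already known, by a randomized algorithm of Fomin et al.~\cite{FLMS} and a deterministic one of Gupta et al.~\cite{GLLMW}. Plugging the latter into~\cite{FLMPS} removes the logarithmic factor for $\F=\{\theta_c\}$, but leaves every stage of the proof in place. Polynomial kernels exist whenever $\F$ contains a planar graph~\cite{FLMS}, though the exponent must depend on $\F$~\cite{GJLS}. Lochet and Sharma~\cite{LS} obtain $O(k^{10})$ vertices for families of connected graphs that include $K_{2,p}$. We know of no earlier proof of a near-quadratic bound that covers all families containing $\theta_c$.

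The plan of bounding degrees and then replacing protrusions is that of~\cite{FLMPS}, and protrusion replacement comes from~\cite{Meta}. Finite integer index can fail when $\F$ has disconnected members~\cite{Kim}. Sharma and W{\l}odarczyk~\cite{SW} overcame this, and the exchange in Lemma~\ref{lem:safe} is theirs. They prepare for it by constructing a protrusion decomposition with a ``dichotomy property'', where we use the pigeonhole principle. Families of pairwise non-adjacent protrusions, reduced without logic, also appear in~\cite{CRT}.

Bonnet, Brettell, Kwon and Marx~\cite{BBKM} used a statement like Lemma~\ref{lem:flower} to reduce degrees in block deletion problems. Our proof of it is a frame argument in the sense of~\cite{BHJ}. The counting in Lemma~\ref{lem:edge} is the expansion argument of Thomass\'e~\cite{T} and of~\cite{FLMPS}. Lemma~\ref{lem:cut} is folklore (compare~\cite{JPSST}), and Lemma~\ref{lem:types} is the folio argument of~\cite{RS13}. Section~\ref{sec:apx} derandomizes the algorithm of~\cite{FLMS} by degree-proportional weight reduction, a technique used in~\cite{BBF,KLT}.

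\medskip
Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:claw}, \ref{thm:main} and~\ref{thm:apx} are proved in Sections~\ref{sec:claw}, \ref{sec:theta} and~\ref{sec:apx}. The proof of the main theorem consists of Sections~\ref{sec:prelim}, \ref{sec:rule} and~\ref{sec:theta}.

\section{Preliminaries}\label{sec:prelim}

Graphs have no loops but may have parallel edges. For a vertex set $A$, we write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$. A \emph{model} of $F$ in $G$ is a family of disjoint, nonempty, connected \emph{branch sets} $Z_x\subseteq V(G)$, $x\in V(F)$, with at least as many edges between $Z_x$ and $Z_y$ as between $x$ and $y$. The graph $F$ is a minor of $G$ exactly when it has a model in $G$.

Fix $h\ge1$ such that each member of $\F$ has at most $h$ vertices and at most $h$ edges. A model never needs more than $h$ parallel edges, so we assume that edge multiplicities in the input are at most $h$. Hidden constants depend on $\F$ (and on $t$). As in~\cite{FLMPS}, finite tables depending on $\F$ are built into the algorithms. A rule is \emph{safe} if it preserves the answer. To \emph{reject} is to output a fixed NO-instance.

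\begin{proposition}[\cite{RS13}]\label{prop:test}
For every fixed graph $F$, one can test in polynomial time whether $F$ is a minor of a given graph.
\end{proposition}

This solves all instances with $k=0$, so we assume $k\ge1$.

\subsection{Trees and tree decompositions}

A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree. The ends of each edge share a bag, and the bags containing any given vertex form a nonempty subtree.

\begin{proposition}[\cite{RS5}]\label{prop:tw}
If $\F$ contains a planar graph, then there is a constant $d\ge1$ such that every free graph has a tree decomposition with bags of size at most $d$.
\end{proposition}

When $\theta_c\in\F$, a standard direct argument gives $d=c$. Take a depth-first search forest of a free graph, and let $U_x$ consist of $x$ and its descendants. All of $N(U_x)$ lies on the tree path above $x$. This path and $U_x$ are both connected, so $|N(U_x)|<c$. The bags $\{x\}\cup N(U_x)$ form a tree decomposition once the trees of the forest are joined.

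A simple graph with bags of size at most $d$ is $(d-1)$-degenerate. Hence a free graph is $d$-colorable, and has at most $hdn$ edges if it has $n$ vertices and multiplicities at most $h$.

\begin{lemma}\label{lem:cut}
Let $\Delta,\ell\ge1$. A tree of maximum degree at most $\Delta$ with at least $\ell$ marked nodes can be partitioned into subtrees, each with between $\ell$ and $\Delta\ell$ marked nodes.
\end{lemma}
\begin{proof}
Delete edges for as long as every component keeps at least $\ell$ marks. In a final component, each edge has a side with fewer than $\ell$ marks. Direct the edge away from that side. Some node has no outgoing edge, so the component has at most $1+\Delta(\ell-1)\le\Delta\ell$ marks.
\end{proof}

\subsection{Boundaried graphs and types}

A \emph{boundaried graph} is a graph with an ordered set of \emph{boundary} vertices. Its other vertices are \emph{inner}. If $P$ and $Q$ have boundaries of equal size, then $P\oplus Q$ is obtained by identifying the boundaries in order and keeping all edges.

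For disjoint $A,B\subseteq V(G)$, with $B$ ordered, let $G(A,B)$ have inner vertices $A$, boundary $B$, and those edges of $G[A\cup B]$ that have an end in $A$. If $N(A)\subseteq B$, then $G=G(A,B)\oplus(G\sm A)$.

\begin{define}[Type]
Boundaried graphs $P$ and $P'$ with boundaries of equal size have the same \emph{type} if, for every $Q$, the graph $P\oplus Q$ is free exactly when $P'\oplus Q$ is free.
\end{define}

\begin{lemma}\label{lem:types}
For each fixed boundary size there are finitely many types, and the type of a boundaried graph can be computed in polynomial time.
\end{lemma}
\begin{proof}
Consider the boundaried graphs obtained from $P$ by deleting edges, deleting inner vertices, and contracting edges with an inner end. Call such a graph $P_0$ a \emph{trace} of $P$ if it has at most $h$ inner vertices and multiplicities at most $h$. Then $P_0\oplus Q$ is a minor of $P\oplus Q$.

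Conversely, take a model of $F\in\F$ in $P\oplus Q$. Delete the inner vertices of $P$ that lie in no branch set. While some branch set contains an edge at an inner vertex of $P$, contract that edge. Each remaining inner vertex is now a whole branch set, so there are at most $h$ of them. After discarding surplus parallel edges, we have a trace $P_0$ such that $F$ is a minor of $P_0\oplus Q$.

So the set of traces determines the type, and there are finitely many such sets up to isomorphism. For every two types, fix a graph $Q$ that tells them apart. Testing $P\oplus Q$ for these finitely many $Q$, by Proposition~\ref{prop:test}, identifies the type of $P$.
\end{proof}

\begin{lemma}\label{lem:twins}
Let $|B|\le1$, and let $A_0,\dots,A_h\subseteq V(G)\sm B$ be disjoint sets with $N(A_i)\subseteq B$. Suppose that all $G(A_i,B)$ have the same type. If $G\sm A_0$ is free, then so is $G$.
\end{lemma}
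\begin{proof}
Suppose $G$ has a model of a member of $\F$. There are at most $h$ branch sets, so some $A_i$ contains none of them. A branch set meeting $A_i$ must then contain the vertex of $B$. Removing $A_i$ from it keeps it connected and loses no edge to another branch set. Thus $G\sm A_i$ is not free, and so $i\ne0$. But with $Q=G\sm(A_0\cup A_i)$ we have $G\sm A_i=G(A_0,B)\oplus Q$ and $G\sm A_0=G(A_i,B)\oplus Q$. Hence $G\sm A_0$ is not free either.
\end{proof}

\section{Kernelization on $K_{1,t}$-free graphs}\label{sec:claw}

In this section $\F$ contains a planar graph. We first give a rule that is valid on all graphs.

\subsection{The Protrusion Rule}\label{sec:rule}

Let $r=2d$ and $b=(h+1)r$.

\begin{define}[Signature]
Let $P$ be a boundaried graph with boundary $B$, whose vertices we name by their positions. The \emph{signature} of $P$ is the set of triples
\[
\bigl(W\cap B,\ |W|,\ \text{type of }P\sm W\bigr),
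\]
where $W\subseteq V(P)$ has at most $b$ inner vertices, and $P\sm W$ has boundary $B\sm W$.
\end{define}

Consider all graphs of the form $G(A,B)$ with $|B|\le r$ and multiplicities at most $h$. By Lemma~\ref{lem:types}, they have finitely many signatures. For each signature choose one of them as its \emph{representative}. Let $L$ exceed the number of inner vertices of every representative.

\begin{define}[Piece]
A \emph{piece} of $G$ is a vertex set $A$ with $L\le|A|\le3(L+r)$ and $|N(A)|\le r$. To \emph{shrink} $A$ is to replace $G(A,N(A))$ by the representative of its signature.
\end{define}

Shrinking decreases the number of vertices. Pieces have constant size, so they can be listed and shrunk in polynomial time.

\begin{observation}\label{obs:shrink}
Let $G'$ arise from $G$ by shrinking $A$, and let $A'$ be the set of new vertices.
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item[(a)] A hitting set of $G$ with at most $b$ vertices in $A$ becomes a hitting set of $G'$ when these are exchanged for equally many suitable vertices of $A'$, and vice versa.
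\item[(b)] The graphs $G[A]$ and $G'[A']$, with empty boundary, have the same type.
\end{enumerate}
\end{observation}
\begin{proof}
Write $G=P\oplus Q$ and $G'=P'\oplus Q$, where $P$ and $P'$ have the same signature. Part (a) holds because $G\sm W=(P\sm W)\oplus(Q\sm W)$, and likewise in $G'$. For (b), take $W=B$ in the signature.
\end{proof}

\begin{redrule}[Protrusion Rule]
Greedily choose a maximal family of pairwise disjoint and pairwise non-adjacent pieces. If $k+h+1$ of them, say $A_0,\dots,A_{k+h}$, induce isomorphic graphs, then shrink $A_0$.
\end{redrule}

\begin{lemma}\label{lem:safe}
The Protrusion Rule is safe.
\end{lemma}
\begin{proof}
Let $W$ be a minimum hitting set of $G$, and suppose $|W|\le k$. Then $W$ avoids $h$ of the sets $A_1,\dots,A_{k+h}$, say $A_1,\dots,A_h$. Put
\[
W'=(W\sm A_0)\cup N(A_0)\cup\dots\cup N(A_h).
\]
The sets $A_0,\dots,A_h$ avoid $W'$ and have no neighbors in $G\sm W'$. The graph $G\sm(W'\cup A_0)$ is free, as it is a subgraph of $G\sm W$. By Lemma~\ref{lem:twins} with $B=\emptyset$, the set $W'$ is a hitting set. Since $W$ is minimum, $|W\cap A_0|\le(h+1)r=b$. By Observation~\ref{obs:shrink}(a), the new graph has a hitting set of size $|W|$.

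We used only that the sets $A_i$ are disjoint and non-adjacent, have at most $r$ neighbors each, and induce graphs of the same type. By Observation~\ref{obs:shrink}(b), this remains true after shrinking. So the same argument proves the converse.
\end{proof}

\begin{lemma}\label{lem:count}
Let $S$ be a hitting set of $G$.
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item[(a)] If $X\subseteq V(G)$ meets every piece, then $|V(G\sm S)|=O(1+|N(S)|+|X|)$.
\item[(b)] If the Protrusion Rule does not apply, then $|V(G\sm S)|=O(k+|N(S)|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\ell=L+r$ and $n=|V(G\sm S)|$. We may assume $n\ge\ell$. Take a tree decomposition of $G\sm S$ with bags of size at most $d$. By duplicating nodes, we can ensure that the tree has maximum degree at most $3$, and that each vertex has its own marked node, whose bag contains it. Lemma~\ref{lem:cut} cuts the tree into at least $n/(3\ell)$ parts, each with between $\ell$ and $3\ell$ marks. The parts themselves form a tree, so at least half of them are left by at most two tree edges.

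Fix such a part. Let $B$ be the union of its bags at the ends of these edges, so that $|B|\le2d=r$. Let $A$ consist of the other vertices in its bags. A vertex of $A$ occurs in no bag outside the part. Therefore $N(A)\subseteq B\cup S$, we have $\ell-r\le|A|\le3\ell$, and different parts give disjoint sets $A$. Now $A$ either meets $N(S)$, or is a piece of $G$ and meets $X$. Hence $n/(6\ell)\le|N(S)|+|X|$.

(b) Pieces induce only a constant number of graphs up to isomorphism, so the greedy family has $O(k)$ members. Let $X$ be the union of these members and their neighborhoods. Then $|X|=O(k)$, and $X$ meets every piece because the family is maximal. Apply (a).
\end{proof}

\subsection{Kernel Size -- Proof of Theorem~\ref{thm:claw}}\label{sec:clawsize}

\begin{proof}[\bf Proof of Theorem~\ref{thm:claw}]
To stay within the graph class, we record more in the signature of $P$. We add the set of all boundaried graphs, up to isomorphism, that are induced in $P$ by its boundary and at most $t+1$ inner vertices. There are still finitely many signatures, so Section~\ref{sec:rule} applies with a larger $L$. After shrinking, every induced subgraph on at most $t+1$ vertices is isomorphic to one that was present before. So no induced $K_{1,t}$ appears, and simple graphs stay simple.

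Apply the Protrusion Rule exhaustively, and suppose the result $G$ has a hitting set $S$ with $|S|\le k$. As observed in~\cite{FLMPS}, each vertex of $S$ has at most $t-1$ neighbors in each color class of a $d$-coloring of $G\sm S$. Thus $|N(S)|\le d(t-1)k$, and Lemma~\ref{lem:count}(b) gives $|V(G)|=O(k)$. We output $(G,k)$ if it satisfies this bound, and reject otherwise.
\end{proof}

\section{Kernelization when $\F$ contains $\theta_c$}\label{sec:theta}

In this section $\theta_c\in\F$. By Lemma~\ref{lem:count}(b), it remains to give every vertex $O(k)$ neighbors.

\subsection{A Flower or a Separator}

\begin{lemma}\label{lem:flower}
Given $G$, $k$ and a vertex $v$, in polynomial time we can either
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item[(i)] conclude that every hitting set of size at most $k$ contains $v$, or
\item[(ii)] find $H\subseteq V(G)\sm\{v\}$ with $|H|\le2c(c+2)k$ such that each component of $G\sm(H\cup\{v\})$ contains fewer than $c$ neighbors of $v$.
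\end{enumerate}
\end{lemma}
\begin{proof}
Call the neighbors of $v$ \emph{terminals}. We grow a forest $R$ in $G\sm\{v\}$ and a set $H\subseteq V(R)$, both initially empty. While some component $C$ of $G\sm(H\cup\{v\})$ has at least $c$ terminals, do the following.
\begin{itemize}
\setlength{\itemsep}{-2pt}
\item If $C$ is disjoint from $R$, choose $c$ terminals in $C$ and put them in $H$. Add to $R$ a minimal tree in $C$ that contains them.
\item Otherwise, add to $R$ a shortest path in $C$ from a terminal to $V(R)$, and put its ends in $H$. The path may be a single vertex.
\end{itemize}
Each step adds to $H$ at least one terminal and at most one other vertex. So the process stops, and then $R$ contains at least $|H|/2$ terminals. If $|H|\le2c(c+2)k$, we have (ii).

Otherwise $R$ contains more than $c(c+2)k$ terminals, and each of its trees contains at least $c$. A vertex enters $R$ with degree at most $\max(c,2)$. It gains at most one edge later, since it then joins $H$. So $R$ has maximum degree at most $c+2$. By Lemma~\ref{lem:cut}, $R$ contains more than $k$ disjoint trees with at least $c$ terminals each. Each of them forms a model of $\theta_c$ with $\{v\}$. This flower of models gives (i).
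\end{proof}

The next rule is therefore safe.

\begin{redrule}[Flower Rule]
If Lemma~\ref{lem:flower} gives outcome (i) for $v$, delete $v$ and decrease $k$ by one.
\end{redrule}

\subsection{Bounding the Degrees}

Suppose that Lemma~\ref{lem:flower} returns a set $H$ for $v$. For a family $\D$ of components of $G\sm(H\cup\{v\})$, let $N_H(\D)$ be the set of vertices of $H$ adjacent to a member of $\D$. Call $\D$ \emph{crowded} if $|\D|>c\,|N_H(\D)|$.

\begin{redrule}[Irrelevant Edge Rule]
Suppose there is a family $\C$ of more than $2c|H|+k+h$ components $C$ of $G\sm(H\cup\{v\})$, all adjacent to $v$, for which the graphs $G(C,\{v\})$ have the same type. Choose an inclusion-minimal crowded family $\D\subseteq\C$ and a component $C_0\in\D$. Delete one edge $e$ between $v$ and $C_0$.
\end{redrule}

The rule runs in polynomial time. We find $\C$ by Lemma~\ref{lem:types}, and $\C$ is itself crowded. By Hall's theorem, a family has no crowded subfamily exactly when its members can be assigned to adjacent vertices of $H$, at most $c$ to each. This is a bipartite matching problem. We obtain $\D$ by discarding members of $\C$ for as long as a crowded subfamily remains.

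\begin{lemma}\label{lem:edge}
The Irrelevant Edge Rule is safe.
\end{lemma}
\begin{proof}
Every hitting set of $G$ is one of $G-e$. Conversely, let $W$ be a hitting set of $G-e$ with $|W|\le k$. If $v\in W$, then $W$ is a hitting set of $G$, so assume $v\notin W$. Call a member of $\C\sm\{C_0\}$ \emph{intact} if it avoids $W$. Then
\begin{equation}\label{eq:intact}
\text{each $u\in H\sm W$ is adjacent to at most $c-1$ intact components.}
\end{equation}
Indeed, $c$ such components together with $v$ would form one branch set of a $\theta_c$ model in $(G-e)\sm W$, with $\{u\}$ as the other.

Let $U$ be the union of the members of $\D$, let $Y=N_H(\D)$, and put
\[
W'=(W\sm U)\cup Y .
\]

\emph{The set $W'$ is no larger than $W$.} Let $y=|Y\sm W|$. We need $|W\cap U|\ge y$, and may assume $y>0$. The members of $\D$ with no neighbor in $Y\sm W$ form a proper subfamily. It is not crowded, so it has at most $c(|Y|-y)$ members. As $|\D|>c|Y|$, at least $cy+1$ members of $\D$ have a neighbor in $Y\sm W$. One of them may be $C_0$, and by~\eqref{eq:intact} at most $(c-1)y$ are intact. So at least $y$ of them meet $W$.

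\emph{The set $W'$ is a hitting set of $G$.} Since $\D\sm\{C_0\}$ is not crowded, $|\D|\le c|H|+1$. Hence $\C\sm\D$ has at least $c|H|+k+h$ members. At most $k$ of them meet $W$. By~\eqref{eq:intact}, at most $(c-1)|H|$ of the others have a neighbor in $H\sm W$. This leaves $h$ components $C_1,\dots,C_h$ that avoid $W'$ and whose only neighbor in $G\sm W'$ is $v$. Each member of $\D$ also has these two properties, and all of these components have the same type.

The graph $G\sm(W'\cup U)$ is free, because it is a subgraph of $(G-e)\sm W$. Put back the members of $\D$ one at a time. By Lemma~\ref{lem:twins}, applied with $B=\{v\}$ to the new member and $C_1,\dots,C_h$, the graph stays free. Thus $G\sm W'$ is free.
\end{proof}

\subsection{Kernel Size -- Proof of Theorem~\ref{thm:main}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Apply the three rules exhaustively, trying the last two at every vertex. Each application decreases the number of vertices, or keeps it and decreases the number of edges. So this takes polynomial time. Let $(G,k)$ be the result. The parameter has not increased.

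Let $\tau$ be the number of types with one boundary vertex. For every vertex $v$, Lemma~\ref{lem:flower} returns a set $H$ of size $O(k)$. At most $\tau(2c|H|+k+h)$ components of $G\sm(H\cup\{v\})$ are adjacent to $v$, and each contains fewer than $c$ of its neighbors. Hence $v$ has $O(k)$ neighbors.

Suppose $G$ has a hitting set $S$ with $|S|\le k$. Then $O(k^2)$ edges meet $S$, so $|N(S)|=O(k^2)$. By Lemma~\ref{lem:count}(b), the free graph $G\sm S$ has $O(k^2)$ vertices, and therefore $O(k^2)$ edges. We output $(G,k)$ if it satisfies these bounds, and reject otherwise.
\end{proof}

With the signatures of Section~\ref{sec:clawsize} for $t=1$, the kernel of a simple graph is again simple.

\section{An approximation algorithm}\label{sec:apx}

This section is not used for the kernels. It needs one more quoted result.

\begin{proposition}[\cite{ALS,Bod}]\label{prop:dp}
For fixed $\F$, a minimum hitting set can be found in polynomial time on graphs of bounded treewidth.
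\end{proposition}

\begin{proof}[\bf Proof of Theorem~\ref{thm:apx}]
By Proposition~\ref{prop:test} we may assume that $k:=OPT$ is positive. Add edges to a planar member of $\F$ to get a connected planar graph $\Gamma$. The family $\{\Gamma\}$ also has a hitting set of size at most $k$, and it suffices to find one of size $O(k)$. Indeed, deleting it leaves bounded treewidth, and Proposition~\ref{prop:dp} finishes with at most $k$ more vertices. From now on, all notions and constants refer to $\{\Gamma\}$.

For each signature, consider the vectors of boundary degrees of the graphs having that signature. By Dickson's lemma (every subset of $\mathbb{N}^m$ has finitely many minimal elements), finitely many of these vectors are minimal. Keep a representative for each, and enlarge $L$ accordingly. We can now shrink any piece without increasing the degree of a boundary vertex. Let $D$ bound the degrees in all representatives, and call a vertex \emph{heavy} if its degree exceeds $D$. A vertex created by shrinking is never heavy.

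\emph{The algorithm.} Give each vertex of the input weight $2$, and each vertex created later weight $1$. To \emph{take} a vertex is to record it and delete it. Until the graph is empty, perform the first applicable step.
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item If a piece induces a graph that is not free, take all its vertices.
\item If there is a piece, shrink it.
\item If there are heavy vertices, lower their weights, each at a rate equal to its degree, until one of them has weight $1$. Take that vertex.
\item Take all remaining vertices.
\end{enumerate}
Every step decreases the number of vertices, and all weights stay in $[1,2]$. Step 3 multiplies their common denominator by at most a degree, so the running time is polynomial.

To build a hitting set, start from the empty set and undo the steps, adding the vertices taken. Suppose Step 2 replaced $A$ by $A'$, and $W$ is the current hitting set. If $|W\cap A'|\le b$, use Observation~\ref{obs:shrink}(a). Otherwise use $(W\sm A')\cup N(A)$, which is no larger. It is a hitting set because $A$ induces a free graph and $\Gamma$ is connected. So it remains to show that $O(k)$ vertices are taken.

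\emph{The analysis.} Let $S$ be a hitting set of minimum weight in the current graph, and let $\Phi$ be its weight. Initially $\Phi\le2k$. Step 1 lowers $\Phi$ by at least $1$, and Steps 3 and 4 do not raise it. In Step 2 we have $|S\cap A|\le2r\le b$, as otherwise $(S\sm A)\cup N(A)$ would be a lighter hitting set. New vertices have the least possible weight, so by Observation~\ref{obs:shrink}(a), Step 2 does not raise $\Phi$ either. Hence $|S|\le2k$ throughout, and Step 1 takes $O(k)$ vertices in total.

In Steps 3 and 4 there are no pieces. Let $\sigma$ be the total degree of the heavy vertices of $S$. At most $\sigma+2Dk$ edges meet $S$, so Lemma~\ref{lem:count}(a) with $X=\emptyset$ gives
\[
|V(G)|+|E(G)|\le\beta(k+\sigma)
\]
for a constant $\beta$. If $\sigma\le k$ in one of these steps, as is always the case in Step 4, then at most $2\beta k$ vertices are taken from then on. Until that moment, each Step 3 has $|E(G)|\le2\beta\sigma$. The total weight falls at rate at most $2|E(G)|\le4\beta\sigma$, while the weight of $S$ falls at rate $\sigma$. Since $\Phi$ can fall by at most $2k$, these steps remove total weight at most $8\beta k$. Each vertex they take has lost one unit of weight, so they take at most $8\beta k$ vertices.
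\end{proof}

\section{Conclusion}

Three reduction rules give a quadratic kernel for every family containing $\theta_c$, without computing any approximate solution. Beyond bounding treewidth, the graph $\theta_c$ is used only in Lemma~\ref{lem:flower} and in~\eqref{eq:intact}. Do these two steps have analogues for $K_{2,p}$ that would simplify or improve the kernel of~\cite{LS}? Our constants depend on the number of types and the sizes of the representatives, which we have not tried to bound. It would be interesting to know whether the kernel for $\F=\{\theta_c\}$ can have size polynomial in both $c$ and $k$.

\end{document}
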